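\documentclass{svmult}

\usepackage{amsmath,amssymb}

\begin{document}

\title*{The Universal Entropy Bound for arbitrary states of free Bose fields, with a cosmological constant of either sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

Black-hole thermodynamics suggests that the information held in a region is limited by size and energy alone, whatever the region contains. This suggestion is one of the roots of the {\it Holographic Principle}. The review \cite{Dobado} presents its two simplest forms, the {\it Universal Entropy Bound} and the {\it Spherical Entropy Bound}. Both rest there on thought experiments in asymptotically flat space-time, and the case of a cosmological constant is left for the future. Here we prove the first bound, with Bekenstein's constant $2\pi$, for the relative entropy in a ball of {\it every} state of free Bose fields in four dimensions. The state need not be localized in any sense, and the masses, the spins and the number of species are arbitrary. For scalar fields with at least the conformal mass we prove the same inequality in anti-de Sitter and de Sitter space. We also show that in flat space the constant cannot be lowered, even if one counts only the information that can be read inside the ball.

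\section{Entropy Bounds and Relative Entropy}

The {\it Universal Entropy Bound} (UEB) of Bekenstein \cite{Bekenstein} is the inequality $S\le 2\pi RE$ for a complete system of energy $E$ and radius $R$. If the system is larger than its Schwarzschild radius, so that $E\le R/2$ in Planck units, it gives Susskind's bound $S\le A/4$ \cite{Susskind}. In quantum field theory neither $S$ nor $R$ has an obvious meaning, and a large number of species seems to violate the inequality (see \cite{Page}). In 2008 Casini \cite{Casini}, building on \cite{MMR}, subtracted the vacuum entropy and replaced $2\pi RE$ by the modular energy. The bound then expresses the positivity of the relative entropy $S_B$ between the state and the vacuum in the region $B$. Related inequalities involving the ordinary energy were found in \cite{BC}.

In 2024 Longo \cite{Longo} proved that the relative entropy itself obeys $S_B\le 2\pi RE$ in a general field theory, provided that the state is exactly the vacuum outside $B$. This is a strong hypothesis. For a free Bose field it excludes every state with a bounded number of particles, other than the vacuum \cite{Knight}. Hollands and Longo \cite{HL} relaxed it at the price of adding the relative entropy of the exterior to the right-hand side. For Klein--Gordon wave packets extending beyond $B$, Hollands, Longo and Morsella \cite{HLM} obtained a bound in terms of the energy inside $B$ and a boundary term, whose estimate they left open.

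The same difficulty appears in communication theory. Bousso \cite{Bousso1} argued that the information received is limited by the energy of the signal and the duration of the detection. Hayden and Wang \cite{HW} asked whether a Bekenstein bound limits the classical capacity whenever the receiver, but not the sender, is confined. For a positive cosmological constant, a version of the UEB was obtained in \cite{Bousso2} from the thermodynamics of the cosmological horizon.

\section{The Bound for Arbitrary States}

We work in four-dimensional Minkowski, anti-de Sitter (universal cover) or de Sitter space, with cosmological constant $\Lambda$. Let $B$ be a ball at rest around an inertial observer, and define $R$ by the area $A=4\pi R^2$ of its boundary. For $\Lambda>0$ the ball lies in the static patch $W$ of the observer and $R<\sqrt{3/\Lambda}$. A theory consists of finitely or countably many independent fields of the following kinds.\\

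{\it Scalar fields, for any $\Lambda$.} These satisfy $(\Box-2\Lambda/3-\mu^2)\Phi=0$ with $\mu\ge0$, so that $\mu=0$ is the conformal field. For $\Lambda<0$ we impose the Dirichlet (faster) fall-off. The vacuum is the ground state for $\Lambda\le0$ and the Bunch--Davies state for $\Lambda>0$.\\

{\it Bose fields of any spin, for $\Lambda=0$.} These are Hermitian Fock fields with finitely many components, mass $m\ge0$ and two-point function
\begin{equation}\label{twopoint}
\langle\Phi_j(t,{\bf r})\Phi_k(0)\rangle=\int\frac{d^3p}{(2\pi)^32\omega}\,
{\cal P}_{jk}(\omega,{\bf p})\,e^{-i\omega t+i{\bf p}\cdot{\bf r}},\qquad \omega=\sqrt{{\bf p}^2+m^2}.
\end{equation}
Here ${\cal P}$ is a matrix polynomial which on the mass shell is positive semidefinite and obeys the locality condition ${\cal P}(-\omega,-{\bf p})=\overline{{\cal P}(\omega,{\bf p})}$. Examples are the massive fields of integer spin, the Maxwell field strength and the linearized Weyl tensor.\\

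A state is any density matrix $\rho$ on Fock space. We write $S_B(\rho)$ for its Araki relative entropy with respect to the vacuum, on the algebra of the causal diamond of $B$. For $\Lambda\le0$, $E(\rho)$ is the total mean energy above the vacuum, conjugate to the proper time of the observer. For $\Lambda>0$ the vacuum is thermal in $W$, and the energy is replaced by the excess free energy of the patch,
\begin{equation}
E(\rho)=T\,S_W(\rho),\qquad T=\frac1{2\pi}\sqrt{\Lambda/3}.
\end{equation}
For a classical wave in $W$ this is just the Killing energy.\\

{\it Theorem 1:} In any such theory, every state satisfies
\begin{equation}\label{main}
S_B(\rho)\le 2\pi R\,E(\rho).
\end{equation}

In de Sitter space this reads $S_B\le R\sqrt{\Lambda/3}\,S_W$. In flat space it gives $S_B\le A/4$ for all states with $E\le R/2$.\\

{\it Theorem 2:} (a) If messages are encoded in arbitrary states of average energy $E$, the Holevo information available in the diamond of $B$ is at most $2\pi RE$. (b) Let $\Lambda=0$ and $\epsilon>0$. There is a theory of massive scalars with $N$ one-particle states of mean energy $E$ which can be told apart inside the diamond with error probability below $\epsilon$, and such that $\ln N\ge(2\pi-\epsilon)RE$. No constant smaller than $2\pi$ is possible in (a) or in (\ref{main}).\\

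We first prove (\ref{main}) for coherent states. We bound $S_B$ by an entropy on each null plane through the future tip of the diamond. No single plane gives a bound in terms of the energy, but the average over the planes does. We then pass to arbitrary states by means of a recent inequality for finitely many oscillators, due to Gao and Adesso \cite{GA}.

\section{Coherent States and Null Planes}

A vector $f$ of the one-particle space ${\cal H}$ defines a classical solution $\Phi_f$ and a coherent state. For a real subspace $K\subset{\cal H}$, let ${\cal A}(K)$ be the von Neumann algebra generated by the Weyl displacements by elements of $K$. We write $S_K(\rho)$ for the relative entropy on ${\cal A}(K)$, and $S_K(f)$ when $\rho$ is the coherent state $f$. The algebra of the diamond corresponds to the space $K(B)$ of solutions generated by test functions supported in it. For scalars these are the smooth solutions with Cauchy data compactly supported in $B$. We need three known facts.\\

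{\it Property 1} \cite{OP,CLR}: Relative entropy is monotone in the algebra, lower semicontinuous in both states, and continuous along increasing sequences of algebras. $S_K(f)$ is a quadratic form in $f$, which depends only on the numbers ${\rm Im}\langle g,f\rangle$ with $g\in K$. It is additive over orthogonal sums and is unchanged by a complex-linear isometry applied to both $K$ and $f$. Measuring a single quadrature gives
\begin{equation}\label{quad}
S_K(f)\ge 2\,({\rm Im}\langle g,f\rangle)^2/\|g\|^2,\qquad g\in K.
\end{equation}

{\it Property 2:} The one-particle vectors of a chiral current with any number of components are real vector-valued functions $\varphi(s)$, modulo constants, with energy $\int\|\varphi'\|^2ds$. Let $K$ be the subspace of the half-line $s>0$. By Haag duality it consists of the vectors with $\varphi'=0$ for $s<0$. Then
\begin{equation}\label{chiral}
S_K(\varphi)\le2\pi\int_0^\infty s\,\|\varphi'(s)\|^2ds .
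\end{equation}
For test functions this is an equality \cite{current}. The general case follows by additivity and semicontinuity, on truncating each component, cutting it off logarithmically at infinity and mollifying it.\\

{\it Property 3:} Let ${\cal N}$ be a null plane, which for $\Lambda\ne0$ means a complete Poincar\'e or cosmological horizon, and let $s$ be an affine parameter on its generators. Restriction of scalar solutions to ${\cal N}$ is a complex-linear isometry of ${\cal H}$ into the one-particle space of a chiral current with values in $L^2$ of the cross-section. See \cite{MTW} for $\Lambda=0$ and \cite{horizon} for $\Lambda>0$.

For $\Lambda<0$ the verification is short. Let $Z$ be the complex combination of the two timelike embedding coordinates whose argument is the global time. A positive-frequency mode is a polynomial in the embedding coordinates times a negative power of $Z$, and it is $O(|Z|^{-2})$. Along a generator, $Z$ is an affine function of $s$ with increasing argument, so its zero has ${\rm Im}\,s>0$. The mode is therefore analytic and decaying for ${\rm Im}\,s<0$, that is, it has positive frequency in $s$. Its Klein--Gordon norm equals its flux through ${\cal N}$, since no flux crosses the conformal boundary.\\

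Together, Properties 2 and 3 give the familiar local expression for the entropy above an arbitrary cut of a null plane \cite{cuts,MTW}. To apply it for all $\Lambda$ at once, we put the future tip of the diamond at the origin of conformally flat coordinates:
\begin{equation}
ds^2=\Omega^2(-dt^2+d{\bf r}^2),\qquad \Omega=\frac1{1+\kappa ab},\qquad
\kappa=\frac\Lambda{12},
\end{equation}
where $a=r+t$ and $b=r-t$. We also set
\begin{equation}
c=2R,\qquad x=a+b,\qquad k=1-\kappa c^2>0,\qquad \sigma=(c+a)(c-b).
\end{equation}
The boundary of $B$ is at $a=0$, $b=c$. The past tip is at $t=-c$, its future light cone is $b=c$, and $\sigma=(t+c)^2-r^2$.

The field $\varphi=\Omega\Phi$ obeys the flat wave equation with potential $\mu^2\Omega^2$. Expand it in real orthonormal spherical harmonics, $\varphi=\sum\psi(a,b)Y/r$. With subscripts denoting derivatives, each partial wave satisfies
\begin{equation}\label{wave}
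\psi_{ab}=U\psi,\qquad U=\frac{\ell(\ell+1)}{x^2}+\frac{\mu^2\Omega^2}4 .
\end{equation}
We write $u=\psi/x$.\\

{\it Lemma 1:} Let $f\in{\cal H}$ be a smooth scalar solution with finitely many partial waves. Then
\begin{equation}\label{average}
S_B(f)\le2\pi\sum_Y\iint I\,da\,db,\qquad
I=\frac{\sigma}{cx}\left[(au_a-bu_b)^2+\frac{2\ell(\ell+1)ab}{x^2}\,u^2\right].
\end{equation}
The integral is over $a>0$, $0<b<c$, $1+\kappa ab>0$.\\

{\it Proof.} For a unit vector ${\bf n}$, consider the null plane $t={\bf n}\cdot{\bf r}$. Its points are $t=s$, ${\bf r}=s{\bf n}+{\bf y}$, with ${\bf y}\perp{\bf n}$. On it $ab={\bf y}^2$, so $\Omega$ is constant along each generator, $s$ is affine, and the area element is $\Omega^2d^2y$. For $\Lambda>0$ the chart misses one generator, which has measure zero.

The plane does not enter the past of the future tip. Hence a solution in $K(B)$ can be nonzero on it only in the future of the past tip, that is, where
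$$\sigma=2c\,(s-s_0({\bf y}))>0,\qquad s_0({\bf y})=({\bf y}^2-c^2)/2c .$$
Translating each generator by $s_0({\bf y})$ is a unitary operation on the chiral current. Properties 1--3 therefore give
\begin{equation}\label{plane}
S_B(f)\le2\pi\int_{\sigma>0}\frac\sigma{2c}\,(\partial_t\varphi+{\bf n}\cdot\nabla\varphi)^2\,
\delta(t-{\bf n}\cdot{\bf r})\,dt\,d^3r .
\end{equation}

Now average over ${\bf n}$. At a point with $a,b>0$, the delta function contributes $1/x$ and confines ${\bf n}$ to a circle at angle $\vartheta$ from the radial direction, with $\cos\vartheta=(a-b)/x$ and $\sin^2\vartheta=4ab/x^2$. The mean over this circle of the square in (\ref{plane}) is
$$\frac4{x^2}(a\varphi_a-b\varphi_b)^2+\frac{2ab}{x^2}|\nabla_\perp\varphi|^2,$$
where $\nabla_\perp$ is the angular part of the gradient. Inserting $\varphi=2\sum uY$ and $dt\,dr=\frac12da\,db$, and integrating over the angles, gives (\ref{average}). $\square$

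\section{The Energy Estimate}

We compare the integral of $I$ with the energy by the multiplier method of Morawetz \cite{Morawetz}. The point is that there is an explicit multiplier which loses nothing in the constant.\\

{\it Lemma 2:} Each partial wave satisfies
\begin{equation}\label{estimate}
\frac1R\iint I\,da\,db\le\int_0^c\left[(1-\kappa b^2)\psi_b^2+U\psi^2\right]_{a=0}db
+\int\left[\psi_a^2+\frac{kc}{a+c}\,U\psi^2\right]_{b=c}da .
\end{equation}
The last integral is over $a>0$, $1+\kappa ac>0$.\\

{\it Proof.} For functions $\alpha,\beta,\gamma$ of $a$ and $b$, define
$$P=\alpha x^2u_a^2+(\beta-\gamma)U\psi^2,\qquad
Q=\beta x^2u_b^2-\gamma\psi_b^2+\alpha U\psi^2 .$$
Equation (\ref{wave}) reads $xu_{ab}+u_a+u_b=xUu$. It gives
\begin{align}
P_b-Q_a={}&x^2(\alpha_bu_a^2-\beta_au_b^2)-2x(\alpha-\beta)u_au_b+\gamma_a\psi_b^2\nonumber\\
&+\left[(\beta x^2U)_b-(\alpha x^2U)_a-x^2(\gamma U)_b\right]u^2 .\label{general}
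\end{align}
Let $z=a(c-b)/(cx)$, so that $1-z=b(c+a)/(cx)$, and choose
\begin{equation}
\alpha=\frac c2(1-z^2),\qquad\beta=\frac c2(1-z)^2,\qquad
\gamma=\frac{b^2}{2c}\left(1-\frac{kb}x\right).
\end{equation}
From $z_a=b(c-b)/(cx^2)$ and $z_b=-a(c+a)/(cx^2)$ we find
$$\alpha_b=\frac{\sigma a^2}{cx^3},\qquad\beta_a=-\frac{\sigma b^2}{cx^3},\qquad
\alpha-\beta=\frac{\sigma ab}{cx^2},\qquad\gamma_a=\frac{kb^3}{2cx^2},$$
$$\beta_b-\alpha_a=\frac{2\sigma ab}{cx^3}+\frac{ab}{cx},\qquad
b\alpha-a\beta=\frac{b^2(c^2-a^2)}{2cx}.$$
Thus the terms of (\ref{general}) in $u_a$ and $u_b$ add up to the square in $I$.

The bracket in (\ref{general}) is linear in $U$. For $U=x^{-2}$ it equals
$$\beta_b-\alpha_a-x^2(\gamma/x^2)_b=\frac{2\sigma ab}{cx^3}+\frac{3kab^2}{2cx^2}.$$
For $U=\Omega^2$, using $(b\Omega)_b=\Omega^2$, it equals $x^2$ times
$$\Omega^2\left[\frac{ab}{cx}+2\kappa\Omega(b\alpha-a\beta)\right]
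-\frac{b\Omega^3}c\left(1-\frac{kb}x\right)+\frac{kab^2\Omega^2}{2cx^2}
=\frac{kab^2\Omega^2}{2cx^2}.$$
Collecting the terms, we obtain
\begin{equation}\label{identity}
P_b-Q_a=I+\frac{kb^2}{2cx^2}\left[b\psi_b^2
+a\left(\frac{3\ell(\ell+1)}{x^2}+\frac{\mu^2\Omega^2}4\right)\psi^2\right]\ge I .
\end{equation}

Suppose first that $\kappa\ge0$, and integrate over the rectangle $0<a<a_1$, $0<b<c$. The corner at the origin gives no contribution, because $P$ and $Q$ are bounded there. We use
$$x^2u_a^2=\psi_a^2-(\psi^2/x)_a,\qquad x^2u_b^2=\psi_b^2-(\psi^2/x)_b,$$
and call $C_0$ and $C_1$ the values of $R\psi^2/x$ at $(0,c)$ and $(a_1,c)$. The four sides contribute as follows.
\begin{itemize}
\item On $b=0$ we have $P=0$.
\item On $a=0$ we have $\alpha=\beta=R$ and $\gamma=R\kappa b^2$. So $\int Q\,db$ is $R$ times the first integral on the right of (\ref{estimate}), minus $C_0$.
\item On $b=c$ we have $\alpha=R$ and $\beta-\gamma=Rkc/(a+c)$. So $\int P\,da$ is $R$ times the second integral, taken up to $a_1$, plus $C_0-C_1$.
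\item On $a=a_1$ we have $\alpha\ge0$ and $\beta\ge b^2/2c\ge\gamma$. So $Q\ge-(b^2/2c)(\psi^2/x)_b$, and an integration by parts gives $-\int Q\,db\le C_1$.
\end{itemize}
The corner terms cancel in the sum, and $a_1\to\infty$ gives (\ref{estimate}).

For $\kappa<0$ the rectangle is cut by the conformal boundary $1+\kappa ab=0$. There $\psi$ and $U\psi^2$ vanish, so $C_1$ is absent, and $(\psi_a,\psi_b)$ is proportional to $(b,a)$. The flux $P\,da+Q\,db$ along this boundary is then proportional to
$$b\alpha-a(\beta-\gamma)=\frac{cb^2}{2x}(1+\kappa ab)=0,$$
and the same conclusion follows. $\square$\\

The Killing vector of the observer is $(1-\kappa a^2)\partial_a-(1-\kappa b^2)\partial_b$. Its energy current, for one partial wave, is the closed form
\begin{equation}\label{energy}
\left[(1-\kappa a^2)\psi_a^2+(1-\kappa b^2)U\psi^2\right]da
+\left[(1-\kappa b^2)\psi_b^2+(1-\kappa a^2)U\psi^2\right]db .
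\end{equation}
For $\kappa\le0$, the right side of (\ref{estimate}) is at most the integral of (\ref{energy}) along the same two null segments. These form an achronal curve, so the sum over partial waves is at most the total energy $E(f)$. Hence
\begin{equation}\label{coherent}
S_B(f)\le2\pi R\,E(f).
\end{equation}
The solutions of Lemma 1 are a form core for the one-particle Hamiltonian. By semicontinuity, (\ref{coherent}) holds for every scalar one-particle vector when $\Lambda\le0$.

\section{The Cosmological Horizon}

For $\Lambda>0$ the last comparison fails, because the segment $b=c$ crosses the horizon and the Killing energy is redshifted there. The remedy is that $S_B(f)$ does not change if we modify the solution outside $B$.

Choose units with $\kappa=1$. Then $c<1$ and the static patch is $|a|,|b|<1$. Write $U(a)$ for $U(a,c)$.\\

{\it Lemma 3:} For all $s\ge0$,
\begin{equation}\label{string}
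\int_0^s\frac c{a+c}\,U(a)\,da\le\int_0^{\tanh s}U(a)\,da .
\end{equation}

{\it Proof.} It is enough to treat $U=(a+c)^{-2}$ and $U=(1+ca)^{-2}$. The derivative of the left side minus the right side has, respectively, the sign of
\begin{align*}
(\sinh s+c\cosh s)^2-(s+c)^3/c&=-cs-(2-c^2)s^2+(4c/3-1/c)s^3+\dots,\\
(\cosh s+c\sinh s)^2-(1+s/c)(1+cs)^2&=-s/c-s^2+(c/3)s^3+\dots
\end{align*}
The omitted coefficients are positive, so in each series the coefficients change sign exactly once. The difference of the two sides therefore first decreases from zero and then increases, and it suffices to check $s=\infty$. In the first case this is $1/2c\le1/(c+c^2)$. In the second it is
$$\frac c{1-c^2}\left(\frac{2\ln(1/c)}{1-c^2}-1\right)\le\frac1{1+c},$$
which follows from $2\ln(1/c)\le1/c-c$. $\square$\\

Let $f\in K(W)$ have finitely many partial waves. For each of them define
$$\chi(s)=\pm\min_{0\le a\le\tanh s}|\psi(a,c)|,$$
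with the sign chosen so that $\chi(0)=\psi(0,c)$. The change of variable $a=\tanh s$ gives
$$\int_0^\infty\chi'^2ds\le\int_0^1(1-a^2)\,\psi_a(a,c)^2da .$$
Since $\chi^2$ is non-increasing, Lemma 3 gives
$$\int_0^\infty\frac c{s+c}\,U(s)\chi(s)^2ds\le\int_0^1U(a)\,\psi(a,c)^2da .$$
With an arbitrarily small change in the two integrals on the left, we can make $\chi$ smooth, equal to $\psi(s,c)$ for small $s$, and zero for large $s$.

There is then a global smooth solution which agrees with $\Phi_f$ in the diamond and has the data $\chi$ on $b=c$. Indeed, the segment $b=c$, $0\le a\le\infty$ is compact in de Sitter space. We solve the characteristic problem for the difference of the two solutions in a thin strip around it, with zero data on $a=0$. We take the resulting Cauchy data on a spacelike surface which contains $B$ and runs inside the strip just below the segment, and extend them smoothly to a complete Cauchy surface.

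Apply Lemmas 1 and 2 to the new solution. By the two inequalities above, the right side of (\ref{estimate}) is bounded, up to the small error, by the flux (\ref{energy}) of the {\it original} solution through $a=0$, $0<b<c$ and $b=c$, $0<a<1$. This flux is at most the Killing energy in $W$, which equals $TS_W(f)$. Thus
\begin{equation}\label{coherentdS}
S_B(f)\le2\pi RT\,S_W(f).
\end{equation}

To extend (\ref{coherentdS}) to all $f\in{\cal H}$, note that $S_B\le S_W$. So it suffices to show that the solutions just considered are dense for the seminorm $S_W^{1/2}$. By (\ref{quad}) and semicontinuity, the vectors with $S_W<\infty$, modulo those with $S_W=0$, form a real Hilbert space. Let $H$ be the one-particle Killing generator. For $g\in K(W)$ the inner product of $f$ and $g$ in this space is ${\rm Re}\langle f,Hg\rangle/T$ \cite{CLR}. Suppose that it vanishes for all our solutions $g$. Then ${\rm Im}\langle f,e^{itH}g\rangle$ is constant in $t$. The constant is zero by the mean ergodic theorem, since $H$ has no kernel. Hence $S_W(f)=0$, which proves the density.

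\section{Higher Spins}

Now let $\Lambda=0$, with the diamond centered at the origin. Instead of looking for a multiplier for each spin, we embed the local modes of the field (\ref{twopoint}) into those of scalar fields, preserving the energy.

One-particle vectors are functions $F$ on the mass shell, with norm density $F^\dagger{\cal P}F$. Up to a common factor $i$, which plays no role, $K(B)$ consists of the Fourier transforms of real test functions supported in the diamond. Consider the finite sums
\begin{equation}\label{axis}
\sum_jg_j(\omega)\,q_j({\bf p}),
\end{equation}
where the $q_j$ are vector-valued polynomials with $q_j(-{\bf p})=\overline{q_j({\bf p})}$, and the $g_j$ are Fourier transforms of real test functions on $(-R,R)$. These sums belong to the closure of $K(B)$, as one sees by mollifying in space.

Conversely, every element of $K(B)$ is a limit of such sums. To see this, expand the plane wave in spherical harmonics. The coefficient of the polynomial $(-i|{\bf p}|)^\ell Y$ is an integral of the test function against
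$$4\pi\,e^{i\omega t}\,Y({\bf r}/r)\,j_\ell(r|{\bf p}|)/|{\bf p}|^\ell,\qquad{\bf p}^2=\omega^2-m^2 .$$
This coefficient is entire in $\omega$, of exponential type at most $\max(|t|+r)<R$. It decreases rapidly on the real axis and is conjugated by $\omega\to-\omega$. By the Paley--Wiener theorem it is an admissible $g_j$. The expansion converges in norm because ${\cal P}$ grows only polynomially.

By Property 1 it now suffices to bound $S_K$, where $K$ is the space of the sums (\ref{axis}) for one finite list of $q_j$. Let $G_{jl}(\omega)$ be the average of $q_j^\dagger{\cal P}q_l$ over the sphere ${\bf p}^2=\omega^2-m^2$. It is a polynomial in $\omega$. Write $G^\sharp(\omega)=\overline{G(-\omega)}$, with entrywise conjugation. Locality gives $G^\sharp=G$, so $G(\omega)\ge0$ for both $\omega\ge m$ and $\omega\le-m$. It follows that
\begin{equation}\label{FR}
G=M^\dagger M+(\omega^2-m^2)N^\dagger N,
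\end{equation}
with matrix polynomials $M=M^\sharp$ and $N=N^\sharp$.

This is a known form of the matrix Fej\'er--Riesz theorem \cite{FR}, and we recall how it is obtained. For $m=0$ it is the theorem on the real line, with $N=0$. For $m>0$, let $G$ have degree at most $2n$. Then $\cos^{2n}\theta\,G(m/\cos\theta)$ is a non-negative trigonometric polynomial of degree at most $2n$. By the theorem on the circle it equals $X^\dagger X$ with $X=X_1(\cos\theta)+\sin\theta\,X_2(\cos\theta)$, where $X_1$ and $X_2$ have degrees at most $n$ and $n-1$. Averaging over $\pm\theta$ removes the cross terms, and multiplying by $(\omega/m)^{2n}$ gives (\ref{FR}). The reality conditions are achieved by replacing $M$ with the column formed by $(M+M^\sharp)/2$ and $(M-M^\sharp)/2i$, and likewise for $N$.

Let ${\cal L}$ be the closed space spanned by the vectors $\sum F_j(\omega)q_j$, with arbitrary rapidly decreasing $F_j$. It is invariant under time translations. By (\ref{FR}), the map
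$$\sum_jF_jq_j\longmapsto(MF,\ ip_1NF,\ ip_2NF,\ ip_3NF)$$
is a complex-linear isometry of ${\cal L}$ into the one-particle space of finitely many scalars of mass $m$. It preserves the energy, and it maps $K$ into scalar vectors of the form (\ref{axis}). If $\Pi$ is the orthogonal projection onto ${\cal L}$, the scalar bound gives
$$S_K(f)=S_K(\Pi f)\le2\pi R\,E(\Pi f)\le2\pi R\,E(f).$$
So (\ref{coherent}) holds for every spin. By additivity, (\ref{coherent}) and (\ref{coherentdS}) hold for any number of species.

\section{From Coherent States to Arbitrary States}

We use the following result for finitely many oscillators.\\

{\it The Gao--Adesso inequality} (\cite{GA}, Proposition 2): Let ${\cal E}$ be a Gaussian unitary followed by a partial trace. Let $\tau$ and ${\cal E}(\tau)$ be faithful centered Gaussian states, proportional to $e^{-H_1}$ and $e^{-H_2}$. Suppose that $\eta>0$ and that the quadratic Hamiltonian $\eta H_1-{\cal E}^*H_2$ has a positive definite coefficient matrix. Then every state $\rho$ with finite mean occupation number satisfies
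\begin{equation}\label{GA}
S({\cal E}(\rho)\|{\cal E}(\tau))\le\eta\,S(\rho\|\tau).
\end{equation}

The hypothesis says precisely that (\ref{GA}) holds strictly for the nontrivial displacements of $\tau$.

The symplectic form is non-degenerate on $K(B)$. Indeed, a solution in its radical vanishes in the diamond and has Cauchy data supported in $B$, so it is zero. Hence there is an increasing sequence of finite-dimensional symplectic subspaces of $K(B)$ with dense union. By Property 1 it suffices to prove (\ref{main}) with $S_B$ replaced by $S_K$, for one such subspace $K$. Restriction to ${\cal A}(K)$ from any larger finite system of oscillators is a map ${\cal E}$ of the above type. The vacuum is faithful on ${\cal A}(K)$, since a pure normal mode would make $S_K$ infinite on some vector of finite energy.\\

{\it Proof of Theorem 1 for $\Lambda\le0$.} Let $\Pi$ now project onto the finite-dimensional space ${\cal H}_0=K+iK$. Define a non-negative operator $h_0$ on ${\cal H}_0$ by
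$$\langle f_0,h_0f_0\rangle=\inf\{2\pi R\,E(f):\ \Pi f=f_0\}.$$
Since $S_K(f)=S_K(\Pi f)$, (\ref{coherent}) gives $S_K(f_0)\le\langle f_0,h_0f_0\rangle$. Moreover $h_0\Pi$ is bounded above by $2\pi R$ times the one-particle Hamiltonian. Its second quantization $\hat h_0$ therefore satisfies ${\rm Tr}\,\rho\hat h_0\le2\pi RE(\rho)$.

Assume first that $\rho$ has a bounded number of particles, and let $\rho_0$ be its restriction to the modes ${\cal H}_0$. Put $h=h_0+\delta$ with $\delta>0$, and let
$$\tau_\eta=e^{-\hat h/\eta}/Z_\eta$$
be the Gibbs state of these modes. As $\eta\to0$, $Z_\eta\to1$ and the covariance matrix of $\tau_\eta$ tends to that of the vacuum. The Hamiltonian of a faithful Gaussian state depends continuously on its covariance matrix. So the quadratic form of ${\cal E}^*H_2$ tends to $S_K$, while that of $\eta H_1$ is $h$, which is strictly larger. For small $\eta$ we may thus apply (\ref{GA}):
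$$S({\cal E}(\rho_0)\|{\cal E}(\tau_\eta))\le\eta\,S(\rho_0\|\tau_\eta)
\le{\rm Tr}\,\rho_0\hat h+\eta\ln Z_\eta .$$
Letting $\eta\to0$ and then $\delta\to0$, semicontinuity gives $S_K(\rho)\le2\pi RE(\rho)$.

A general state is the limit of its normalized projections onto bounded particle number. These projections commute with the Hamiltonian, so the energies converge, and semicontinuity gives the result. $\square$\\

{\it Proof of Theorem 1 for $\Lambda>0$.} Choose finite-dimensional symplectic subspaces $K\subset K_1\subset K_2\subset\dots$ with union dense in $K(W)$, and fix $\eta>\eta'>2\pi RT$. We claim that for some $n$ we have $S_K(f)\le\eta'S_{K_n}(f)$ for all $f$.

Otherwise there are vectors $f_n$ with $S_K(f_n)=1$ and $S_{K_n}(f_n)<1/\eta'$. We can replace $f_n$ by its real orthogonal projection onto $iK_n$ without changing these entropies. The sequence is then bounded by (\ref{quad}), and it has a weak limit point $f$. Each $S_{K_j}$ depends continuously on finitely many components of the vector. So $S_K(f)=1$ and $S_W(f)=\sup_jS_{K_j}(f)\le1/\eta'$, which contradicts (\ref{coherentdS}).

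Now apply (\ref{GA}) to the restriction from ${\cal A}(K_n)$ to ${\cal A}(K)$, with $\tau$ the vacuum, which is faithful because it is thermal in $W$. We may assume $S_W(\rho)<\infty$, and then $\rho$ has finite mean occupation number on ${\cal A}(K_n)$. We obtain $S_K(\rho)\le\eta S_{K_n}(\rho)\le\eta S_W(\rho)$. Letting $\eta$ decrease to $2\pi RT$ completes the proof. $\square$

\section{Information Storage and the Constant $2\pi$}

{\it Proof of Theorem 2.} Let the states $\rho_i$ be used with probabilities $p_i$, and let $\bar\rho$ be their average. By Donald's identity \cite{OP}, the Holevo information in the diamond is $\sum p_iS_B(\rho_i)-S_B(\bar\rho)$. So (a) follows from Theorem 1.

For (b), take $R=1$ and a scalar field of large mass $m$. Fix a small $\delta>0$ and define, for $|t|<1$,
\begin{equation}
g(t)=\exp\left[-v^2/\delta^2+im(t-v)\right],\qquad t=\tanh(v/2).
\end{equation}
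Extended by zero, this is a smooth function. The operator $\int g(t)\Phi(t,{\bf 0})\,dt$ is affiliated with the algebra of the diamond. Up to a common constant, the squared norms of its creation and annihilation parts are
$$J_\pm=\int_m^\infty|\hat g(\pm\omega)|^2\sqrt{\omega^2-m^2}\,d\omega,\qquad
\hat g(\omega)=\int g(t)e^{i\omega t}dt .$$

We first estimate $J_+$. The local frequency of $g$ is $m(dv/dt-1)=m\cosh v$. The Fourier transform of the measure $|\hat g(ms)|^2m\,ds/2\pi$ is the autocorrelation of $g$ at lags of order $1/m$. By dominated convergence, this measure tends as $m\to\infty$ to the image of $e^{-2v^2/\delta^2}dt$ under $s=\cosh v$. Its fourth moment stays bounded, because $\|g''\|_2=O(m^2)$. It follows that $J_+/m$ has a positive limit. It also follows that the one-particle state with wave function proportional to $\hat g(\omega)$ has mean energy
$$E=m\,(e_\delta+o(1)),\qquad
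e_\delta=\frac{\int\cosh v\,|\sinh v|\,e^{-2v^2/\delta^2}dt}{\int|\sinh v|\,e^{-2v^2/\delta^2}dt},$$
and $e_\delta\to1$ as $\delta\to0$.

To estimate $J_-$, let $\omega\le-m$ and write
$$\hat g(\omega)=\int e^{-v^2/\delta^2-imv}\,e^{i(\omega+m)t}\,dt .$$
Move the contour to ${\rm Im}\,v=-(\pi-\delta)$. In the strip crossed, $t$ is analytic and ${\rm Im}\,t\le0$, so the second exponential has modulus at most one. The same shift can be made after two integrations by parts, since $d/dt=(1+\cosh v)\,d/dv$. Hence
$$|\hat g(\omega)|\le\frac{C_\delta\,m^2e^{-(\pi-\delta)m}}{1+(\omega+m)^2},\qquad
J_-\le C'_\delta\,m^5e^{-2(\pi-\delta)m}.$$

After normalization our operator is therefore the creation operator $d^\dagger$ of an oscillator localized in the diamond, with $[d,d^\dagger]=1$. Its mean occupation number in the vacuum is
$$\bar n=\frac{J_-}{J_+-J_-}\le C''_\delta\,m^4e^{-2(\pi-\delta)m}.$$
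Take $N=\lfloor\delta/\bar n\rfloor$ species, and encode message $j$ in the normalized one-particle state $d_j^\dagger|0\rangle$. The receiver tests, for each species $i$, whether $d_i^\dagger d_i=0$. For $i=j$ the answer is certainly no, because the range of $d_j^\dagger$ is orthogonal to the kernel of $d_j$. The probability that some other species also answers no is at most $N\bar n\le\delta$. Finally,
$$\liminf_{m\to\infty}\frac{\ln N}E\ge\frac{2(\pi-\delta)}{e_\delta},$$
which tends to $2\pi$ as $\delta\to0$. By Fano's inequality the information received is at least $(1-\delta)\ln N-\ln2$, so no smaller constant is possible in (a) or in (\ref{main}). $\square$\\

This agrees with the numerical study \cite{BCM} of the modular Hamiltonian of a ball at large mass.

\section{Discussion}

For the fields considered here, the UEB does not require the system to fit inside the sphere. It is enough that the {\it observations} are made there. The radius is then a property of the receiver, and there is no need to assign a size to a quantum state. Several copies of one of our theories form another such theory, so Theorem 2 also bounds the classical capacity when signals are entangled across many uses. For these fields and a receiver in a ball, this gives a positive answer to the question of \cite{HW}. A very large number of heavy species, which once seemed to threaten the bound, turns out to saturate it.

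For $\Lambda\le0$, the energy in (\ref{main}) can be replaced by the infimum of the energies of all states that agree with $\rho$ in $B$. It cannot be replaced by the energy located inside $B$, as a constant massless field shows \cite{HLM}. The same example shows that the dimension matters. In three space-time dimensions, a massless field which is constant in $B$ and decreases logarithmically outside has a fixed $S_B>0$ and arbitrarily small total energy, so no constant would do. In four dimensions the weight in (\ref{plane}) grows like the distance $r$, while the fraction of the cuts that reach a region of size $R$ at that distance falls like $R/r$. The two effects just compensate.

The results have clear limits. We have not treated interacting or Fermi fields, whereas Longo's theorem allows interactions for the localized states that it covers. For $\Lambda\neq0$ we have considered only scalars with $\mu^2\ge0$, and we have proved that the constant is optimal only for $\Lambda=0$. Finally, the geometry is fixed throughout. Gravity enters the consequence $S_B\le A/4$ only through the condition $E\le R/2$, and nothing is claimed about strongly gravitating systems.

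\end{document}
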